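\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\CC}{\mathcal C}\newcommand{\ZZ}{\mathcal Z}
\newcommand{\N}{\mathcal N}\newcommand{\Pb}{\mathcal P}\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}\newcommand{\nn}{\mathfrak n}\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gal}{Gal}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\begin{document}
\title{Occult period maps over rings of integers}
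\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
We prove the conjecture of Kudla and Rapoport that the occult period maps for cubic surfaces, cubic threefolds, and curves of genus three and four extend over $O_k[\Delta^{-1}]$. In every characteristic prime to $\Delta$, including $2$, the extension identifies the moduli stack with the complement of a special divisor in a rigidified stack of abelian varieties of Picard type. None of the four maps extends over the ramified prime, even on coarse moduli spaces.

\section{Introduction}

Four classical moduli spaces are open subsets of arithmetic quotients of complex balls, by work of Allcock, Carlson, Toledo \cite{ACT1,ACT2}, of Looijenga, Swierstra \cite{LS}, and of Kond\=o \cite{K1,K2}. Each classifies a smooth divisor $D$ on a variety $P$, and the periods are those of the cyclic cover of $P$ of degree $d$ branched along $D$. Kudla and Rapoport \cite{KR} convert these periods into an abelian variety of dimension $n$. It carries an action of signature $(n-1,1)$ by the integers $O$ of an imaginary-quadratic field $k$ of discriminant $\Delta$. Here is the list.

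(I) {\bf Cubic surfaces.} $P=\PP^3$, $d=3$, $k=\Q(\sqrt{-3})$, $n=5$.

(II) {\bf Cubic threefolds.} $P=\PP^4$, $d=3$, $k=\Q(\sqrt{-3})$, $n=11$.

(III) {\bf Non-hyperelliptic curves of genus three.} $P=\PP^2$, $d=4$, $k=\Q(\sqrt{-1})$, $n=7$.

(IV) {\bf Non-hyperelliptic curves of genus four.} $P$ is a quadric, $d=3$, $k=\Q(\sqrt{-3})$, $n=10$.

One obtains an {\it occult period map} $\ph$ from the moduli stack $\CC$ of such divisors to a stack $\M$ of abelian varieties of Picard type. The main theorem of \cite{KR} says that $\ph$ is defined over $k$. Their Conjecture 9.3 predicts that it extends over $R=O[\Delta^{-1}]$.

What is the most one could ask of such an extension? Over $\C$ one has a Torelli theorem and a description of the image, and one would like both to hold in every fiber. We show that they do. Let $\Pb$ be the stack obtained from $\M_R$ by dividing all automorphism groups by $O^\times$. Let $\ZZ$ be the special divisor of abelian varieties that admit a {\it root}, i.e., a homomorphism of norm one from the CM elliptic curve to the dual abelian variety.

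\begin{theo}\label{A}
The following hold in all four cases.

(i) The period map extends to a morphism $\ph:\CC_R\to\M_R$.

(ii) The induced morphism $\bar\ph:\CC_R\to\Pb$ is an open immersion.

(iii) The image of $\bar\ph$ is the complement of the image of $\ZZ$.
\end{theo}

In case (IV), the stack structure of $\CC$ along the vanishing theta-null divisor, and the divisor $\ZZ$, differ from those in \cite{KR}. Both changes are needed already over $\C$, cf.\ Remark \ref{correction}.

The ring $R$ cannot be improved.

\begin{theo}\label{B}
Let $O'$ be the local ring of a finite extension of $k$ at a prime dividing $\Delta$. The following hold in all four cases.

(i) At the generic point of the special fiber of the space of equations over $O'$, the abelian variety has potentially good, supersingular reduction. None of its twists by $O^\times$-valued characters has good reduction there. In particular, $\ph$ extends to no open substack of $\CC_{O'}$ that meets the special fiber.

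(ii) The map of coarse moduli spaces does not extend to a morphism $|\CC_{O'}|\to|\M_{O'}|$.
\end{theo}

The closest earlier work is due to Achter. In \cite{A1} he treats cubic surfaces over $O[1/6]$, including the Torelli theorem and the image. In \cite{A2} he extends occult period maps over $\Z[\zeta_d,1/2d]$ in many cases, among them both families of curves, using lattice-polarized K3 surfaces. For $d=4$ this is the conjectured ring. Ciurca \cite{Ci} constructs intermediate Jacobians of cubic threefolds in characteristic $2$ and proves their Torelli theorem; this bears on case (I). The orbifold structures over $\C$ are studied by Zheng \cite{Zh}. Our main contribution lies in cases (II), (III), (IV): the prime $2$ for $d=3$, the exact image in all characteristics prime to $\Delta$, and the ramified prime. The proofs are uniform and do not use these results.

Part (i) of Theorem \ref{A} combines the descent argument of Deligne \cite{De1} and of \cite{KR} with the purity theorem of Vasiu and Zink, as is usual for integral canonical models. The real difficulty is to show that no fiber of $\CC_R$ is contracted. We exploit the fact that each family has a degenerate member with exactly $n-1$ nodes, which is the dimension of the moduli space. Near this member the period map is monomial, and monodromy determines the exponents modulo $d$. For Theorem \ref{B} we compute vanishing cycles at the singular points of a purely inseparable cover. The role of these points is familiar from Raynaud \cite{Ra} and Koll\'ar \cite{Ko}.

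Sections \ref{pic} and \ref{four} set up the target and the source of the period maps. Section \ref{ext} constructs the extension. Section \ref{nodal} introduces the nodal members, and section \ref{torelli} completes the proof of Theorem \ref{A}. Section \ref{ram} proves Theorem \ref{B}, and we close with two remarks.

\section{Moduli spaces of Picard type and their roots}\label{pic}

Put $m=n-1$. According as $k=\Q(\sqrt{-3})$ or $\Q(\sqrt{-1})$, put
$$p_0=3,\ \ \pi=\sqrt{-3},\ \ \nn=(3),\qquad\text{resp.}\qquad p_0=2,\ \ \pi=1+\sqrt{-1},\ \ \nn=(\pi^3).$$
The map $O^\times\to(O/\nn)^\times$ is bijective. An automorphism of finite order of an $O$-lattice which is trivial modulo $\nn$ is trivial. We view $\mu_d$ as a subgroup of $O^\times$.

Let $\M$ be the stack $\M(k;4,1)$ in case (I), and $\M(k;m,1)^*$ in the other cases, cf.\ \cite[\S2]{KR}. It classifies polarized abelian schemes $(A,\iota,\lambda)$ with an $O$-action of signature $(m,1)$. The polarization is principal in case (I). Otherwise its kernel lies in $A[\pi]$ and has order $p_0^{2[m/2]}$. This is a separated Deligne--Mumford stack over $O$, smooth of relative dimension $m$ over $R$.

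By \cite[\S3]{KR}, $\M(\C)=[\Gamma\backslash\D]$. Here $\Gamma$ is the unitary group of the hermitian lattice $\Lambda=H_1(A,\Z)$, and $\D$ is the ball of negative lines in $\Lambda_{\mathbb R}$. By Borel's density theorem, subgroups of finite index in $\Gamma$ act absolutely irreducibly on $\Lambda\otimes_Ok$. We let $\Pb$ be the rigidification of $\M_R$ along $O^\times$ \cite[\S5]{ACV}. Thus $\M_R\to\Pb$ is an \'etale gerbe, and $\Pb$ has trivial generic stabilizer.

\begin{fact}\label{irr}
The geometric fibers of $\M_R$ are irreducible.
\end{fact}
Indeed, they are smooth, and all have the same number of components because $\M_R$ has a smooth toroidal compactification \cite[6.4.1.1, 6.4.1.2]{La}. For unitary groups this reference allows the unramified prime $2$.

\begin{fact}\label{purity}
Let $T$ be connected and smooth over $R$ or over $W(\overline\F_p)$. An abelian variety over the function field of $T$, with good reduction at all points of codimension one, extends to an abelian scheme over $T$. Homomorphisms extend uniquely.
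\end{fact}
See \cite[Cor.~4.5]{Gr} in characteristic zero, \cite[Cor.~5]{VZ} in mixed characteristic (including $p=2$), and \cite[I.2.7]{FC}.

Let $E$ be the elliptic curve $y^2+y=x^3$, resp.\ $y^2=x^3-x$, over $R$, with its action of signature $(1,0)$. On $\Hom_O(E,A)\otimes\Q$ we have the hermitian form $h'(x,y)=\lambda_E^{-1}y^\vee\lambda x$. A {\it root} of $A$ is an element $y$ such that $\lambda y$ is a homomorphism and $h'(y,y)=1$. Let $\ZZ$ be the stack over $R$ of triples $(A,\iota,\lambda)$ together with a root.

The map $y\mapsto x=\pi y$ identifies $\ZZ$ with the open and closed part of the special divisor $h'(x,x)=p_0$ on which $\lambda x$ kills $E[\pi]$. Hence $\ZZ\to\M_R$ is finite and unramified \cite[\S2]{KR2}. Since $p_0\in R^\times$, Grothendieck--Messing theory shows that $\ZZ$ is \'etale locally on $\M_R$ a disjoint union of smooth relative divisors. Over $\C$ these branches are the hyperplanes $\D_y=\D\cap y^\perp$, for $y\in\Lambda^\vee$ of norm one.

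We will use the following lemma twice.

\begin{lem}\label{open}
Let $f:\mathcal X\to\mathcal Y$ be a separated \'etale morphism of noetherian Deligne--Mumford stacks. If $f$ is an open immersion on a dense open substack $\mathcal U$, then $f$ is an open immersion.
\end{lem}
\begin{proof}
The diagonal $\mathcal X\to\mathcal X\times_{\mathcal Y}\mathcal X$ is finite \'etale. It has degree one over $\mathcal U\times_{\mathcal Y}\mathcal U$, which is dense because both projections are open. So $f$ is an \'etale monomorphism.
\end{proof}

\section{The four period maps}\label{four}

In cases (I), (II), (III), let $\CC$ be the stack over $\Z$ of smooth hypersurfaces of degree $d$ in $P$, up to projective equivalence. It is a smooth separated Deligne--Mumford stack \cite{Be}. Its coarse space is affine, being the quotient of a discriminant complement by a reductive group \cite{Se}.

In case (IV), let $\N\subset\mathcal M_4$ be the stack of non-hyperelliptic curves of genus four. Such a curve lies on a unique quadric $Q\subset\PP^3$, which is smooth or a cone. Let $\widetilde\N$ classify the curve together with a $g^1_3$, i.e., a ruling of $Q$. It is finite of degree two over $\N$, and has the involution $\xi\mapsto K-\xi$. It is smooth over $\Z$, because a triple cover of $\PP^1$ of genus four is a divisor on the Hirzebruch surface $\F_0$ or $\F_2$ whose line bundle has no higher cohomology. These surfaces form a smooth family $P$ over $\widetilde\N$ which resolves $Q$. We put
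$$\CC=[\widetilde\N/\mathfrak S_2].$$
Then $|\CC|=|\N|$, and $\CC\to\N$ is an isomorphism where $Q$ is smooth.

In all cases $\CC$ has irreducible geometric fibers of dimension $m$. In every characteristic its generic point has no non-trivial automorphisms \cite{Po}.

Let $\CC^\flat\to\CC_R$ be the $\mu_d$-gerbe of pairs $(H,F)$, where $H$ is a line bundle which is $\OO(1)$ on the fibers and $F$ is a section of $H^d$ defining $D$. It carries the cyclic cover $V:w^d=F$, which is smooth and proper of dimension $N=\dim P$. In case (IV) the smooth family $V$ lives on the pullback to $\widetilde\N$. But the descent datum given where $Q$ is smooth extends by normality, so its cohomology sheaves live on $\CC^\flat$. The same applies to the abelian scheme below.

Let $L\subset H^N(V,\Z)$ be the kernel of the $d$-th cyclotomic polynomial evaluated at a generator of the deck group. It is an $O$-lattice of rank $n$, and the cup product gives it a hermitian form $h$ of signature $(m,1)$, cf.\ \cite[\S\S5--8]{KR}. In case (I), $L$ is self-dual and $\Lambda=L$. In the other cases
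$$h(x,x)=\pm\tfrac{p_0}2\,(x,x),\qquad\Lambda=\pi L^\vee,\qquad\Lambda^\vee=\pi^{-1}L,$$
with the sign $+$ in (II) and $-$ in (III), (IV). So the vectors of norm one in $\Lambda^\vee$ are the $x/\pi$ with $x\in L$ and $(x,x)=\pm2$. The same recipe defines lisse sheaves $\Lambda_\ell$ on $\CC^\flat[1/\ell]$. In particular, $\Lambda/\nn\Lambda$ is finite \'etale over all of $\CC^\flat$.

The construction of \cite{KR} gives an abelian scheme $A$ over $\CC^\flat_\C$ with $H_1(A,\Z)=\Lambda$, i.e., a morphism $\CC^\flat_\C\to\M_\C$. Since $\mu_d$ acts by scalars, it induces $\bar\ph_\C:\CC_\C\to\Pb_\C$.

\begin{fact}\label{complex}
On coarse spaces, $\bar\ph_\C$ is an open embedding whose image is the complement of the image of $\ZZ_\C$.
\end{fact}
This is \cite[Thm.~2.20]{ACT1}, resp.\ \cite[Thm.~1.1]{ACT2} and \cite[Thm.~3.1]{LS}, resp.\ \cite[Thm.~2.5]{K1}, resp.\ \cite[Thm.~1]{K2}.

An equivariant first-order deformation of $V$ determines that of $(P,D)$. Infinitesimal Torelli holds for cubic threefolds, cubic fourfolds and K3 surfaces. Hence $\bar\ph_\C$ is unramified, and \'etale for reasons of dimension. By Lemma \ref{open}, {\it $\bar\ph_\C$ is an open immersion of stacks}.

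\begin{rem}\label{correction}
In case (IV) this differs in two respects from \cite[Thm.~8.1]{KR}. First, $\bar\ph_\C$ is injective on automorphism groups, so it does not factor through $\N_\C$. The ball quotient has an extra reflection of order two along the theta-null divisor, cf.\ \cite[\S5]{CJL}. Second, the omitted divisor is given in \cite{KR} as $\ZZ(2)^*$, whereas Kond\=o's $(-2)$-vectors have norm $3$ for $h$. Vectors of norm $2$ do occur for smooth curves. If $Q$ is a cone and $e_1,e_2$ are two of the three exceptional curves of $V$ over its vertex, then $(e_1-e_2)/\pi$ lies in $\Lambda$ and has norm $2$.
\end{rem}

\section{Descent and extension}\label{ext}

We need the descent theorem in a form that keeps track of torsion points. The method is that of \cite{De1} and \cite[\S9]{KR}.

\begin{prop}\label{descent}
The triple $(A,\iota,\lambda)$ descends to $\CC^\flat_k$ in such a way that $A[\nn]\simeq\Lambda/\nn\Lambda$. For every $\ell$ we then have $T_\ell A\simeq\Lambda_\ell\otimes u_\ell$, for a character $u_\ell:\Gal(\bar k/k)\to(O\otimes\Z_\ell)^\times$.
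\end{prop}
\begin{proof}
Let $\sigma\in\Aut(\C/k)$. The sheaves $\Lambda_\ell$ are defined over $k$, so there is a canonical isomorphism $c:\widehat TA\to\widehat TA^\sigma$ of full Tate modules over $\CC^\flat_\C$. Let $\mathcal H$ be the module of $O$-linear maps of local systems $H_1(A,\Z)\to H_1(A^\sigma,\Z)$. The monodromy is absolutely irreducible, so $\mathcal H\otimes\widehat\Z=\widehat Oc$. As $O$ is principal, $\mathcal H=O\beta$ with $\beta=uc$ and $u\in\widehat O^\times$. In particular $\beta$ is an isomorphism. We normalize it by $u\equiv1\bmod\nn$.

By the theorem of the fixed part, $\mathcal H$ is a Hodge substructure of $\Hom(H_1(A),H_1(A^\sigma))$. So $\beta$ has a pure type $(a,-a)$ on each of the two eigenspaces of $k$. Both Hodge types occur in each eigenspace, whence $a=0$. Thus $\beta$ comes from an isomorphism $A\to A^\sigma$ \cite[4.4.3]{De2}. By irreducibility it preserves the polarizations up to a positive rational factor, which is $1$ by comparing degrees.

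Consider the pair formed by $(A,\iota,\lambda)$ and the isomorphism $A[\nn]\simeq\Lambda/\nn\Lambda$. Such pairs have no automorphisms, so they are classified by a separated algebraic space of finite type over $\CC^\flat_k$. Our pair is a section over $\C$ which is invariant under $\Aut(\C/k)$. It is therefore defined over $k$. The last assertion follows from Schur's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Work on an \'etale chart of $\CC^\flat$. Let $I$ be the inertia group at a generic point of a fiber of characteristic $p\ne p_0$, and let $\ell\neq p$. As $\Lambda_\ell$ is lisse, $I$ acts on $T_\ell A$ by scalars. By the semistable reduction theorem an open subgroup acts unipotently, hence trivially. So $A$ has potentially good reduction $\bar A$, and $I$ acts on all prime-to-$p$ torsion through $\Aut(\bar A,\iota,\lambda)$. An automorphism which is scalar on $T_\ell\bar A$ lies in $O^\times$. But $I$ acts trivially on $A[\nn]\simeq\Lambda/\nn\Lambda$, so this unit is $1$. Hence $A$ has good reduction. By Fact \ref{purity}, we obtain
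$$\ph^\flat:\CC^\flat\to\M_R,\qquad\bar\ph:\CC_R\to\Pb.$$

Finally, the generators of $\det_{O/\nn}(\Lambda/\nn\Lambda)$ form an $O^\times$-torsor on $\CC^\flat$. Push it out along the projection $O^\times\to\mu_d$. An automorphism $\zeta\in\mu_d$ of the gerbe acts on the result by $\zeta^n$, and $n$ is prime to $d$. So the total space of this $\mu_d$-torsor maps isomorphically to $\CC_R$, and splits the gerbe. Composing the splitting with $\ph^\flat$ gives $\ph$.
\end{proof}

\section{Maximally nodal members}\label{nodal}

Consider the following forms $F_0$, where $P=\PP^1\times\PP^1$ in case (IV):
\begin{align*}
\text{(I)}\quad&x_0x_1x_2+x_0x_1x_3+x_0x_2x_3+x_1x_2x_3,\\
\text{(II)}\quad&x_1x_2x_3-y_1y_2y_3\ \text{ on the hyperplane }\textstyle\sum x_i=\sum y_j\text{ of }\PP^5,\\
\text{(III)}\quad&x_0x_1x_2(x_0+x_1+x_2),\\
\text{(IV)}\quad&x_0x_1(x_0+x_1)\,y_0y_1(y_0+y_1).
\end{align*}
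The first two are the cubics of Cayley and Segre.

\begin{lem}\label{nodes}
Over any field, of characteristic $\ne2$ in case (I), the divisor $F_0=0$ has exactly $m$ singular points. They are defined over $\Z$, have non-degenerate Hessian, and impose independent conditions on $H^0(P,H^d)$.
\end{lem}
\begin{proof}
In (I) they are the four coordinate points. In (III) and (IV) they are the six, resp.\ nine, intersection points of the lines, and suitable products of the linear factors separate them.

In (II), at a singular point all six products $x_ix_j$, $y_iy_j$ $(i\neq j)$ are equal. If they vanish, we get the nine points with $x_i=y_j=1$ and all other coordinates zero. The tangent cones there are of the form $x_2x_3-y_2y_3$. Otherwise we get the point $(1,\dots,1)$. In the chart $y_3=1$, with $x_i=1+a_i$ and $y_j=1+b_j$, its tangent cone is
$$a_1a_2-(a_1+a_2-b_1)(a_1+a_2-b_2).$$
The cubics $x_i^2y_j$ and $x_1x_2x_3$ give a triangular evaluation matrix at the ten points, with non-zero diagonal.
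\end{proof}

Until the end of section \ref{torelli}, fix a prime of $R$ of residue characteristic $p$. Put $W=W(\overline\F_p)$, and choose embeddings $R\to W\to\C$ compatible with $k\subset\C$. A subscript $s$ denotes the special fiber.

\begin{prop}\label{param}
There exist a relative hypersurface $\Sigma\subset\PP^r_W$ with reduced special fiber, a morphism $B=\PP^r_W\setminus\Sigma\to\CC_W$ which is dominant over $\C$, and a point $o\in\Sigma(W)$ with the following properties.

(i) \'Etale locally at $o$, the hypersurface is $t_1\cdots t_m=0$, where the $t_i$ vanish on $o$ and are part of a relative coordinate system.

(ii) Near $o$ the morphism lifts to $\CC^\flat$, in such a way that the monodromy of $\Lambda$ around $t_i=0$ is a complex reflection of order $d$ in a vector $y_i\in\Lambda^\vee$ of norm one. The $y_i$ are mutually orthogonal.
\end{prop}
\begin{proof}
{\it Cases (II), (III), (IV).} Let $\PP^r$ be the linear system $|H^d|$, let $\Sigma$ be the reduced discriminant, and let $o=[F_0]$. The pairs consisting of a divisor and a singular point of it form a projective bundle over $P$. So $\Sigma$ is flat with irreducible special fiber.

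Choose an equation $F$ for the family near $o$, and dehomogenize it near the $i$-th node $c_i$. By Lemma \ref{nodes}, $c_i$ deforms uniquely as a critical point. Let $t_i$ be the critical value. Its derivative at $o$ in the direction of a form $G$ is $G(c_i)$, so the $dt_i$ are independent. This gives (i), and shows that $\Sigma_s$ is reduced.

Over $\C$, the cover near $c_i$ is $w^d=t_i+q(x)$, with $q$ a non-degenerate quadratic form in an even number of variables. Its vanishing lattice is of type $A_{d-1}$. The monodromy acts on this lattice as a generator of the deck group, and trivially on its orthogonal complement, cf.\ \cite[\S2]{ACT2}. The intersection of the vanishing lattice with $L$ is $Ox_i$, with $(x_i,x_i)=\pm2$. Take $y_i=x_i/\pi$. Vanishing lattices at distinct points are orthogonal.

{\it Case (I).} Here the discriminant is not reduced modulo $2$, and we use marked surfaces instead. Blow up $\PP^2$ at the three coordinate points and at $(1,1,1)$, $(1,a,b)$, $(1,c,e)$. These six points are in general position exactly when none of the polynomials
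\begin{gather*}
a,\ b,\ c,\ e,\ a-1,\ b-1,\ c-1,\ e-1,\ a-b,\ c-e,\ a-c,\ b-e,\ ae-bc,\\
(a-1)(e-1)-(b-1)(c-1),\quad ae(b+c-1)-bc(a+e-1)
\end{gather*}
vanishes. These are irreducible and pairwise non-proportional over every field. Let $\Sigma\subset\PP^4$ be the union of their zero loci and the hyperplane at infinity. At $o=(1,0,0,1)$ the polynomials $(t_1,\dots,t_4)=(a-1,b,c,e-1)$ vanish, and the others equal $\pm1$. This gives (i).

The blow-up at $o$ has four disjoint $(-2)$-curves. The $i$-th one persists exactly on the reduced divisor $t_i=0$. So, over $\C$, the $i$-th node of the anticanonical model deforms as $q(x)=t_i^2$, up to a unit. By \cite[Lemma 5.4]{ACT1}, the monodromy around $t_i=0$ is therefore the square of a reflection of order six in a vector of norm one. Orthogonality holds as before.
\end{proof}

\section{The Torelli theorem and the image}\label{torelli}

\begin{lem}\label{avoid}
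The image of $\CC_W$ does not meet the image of $\ZZ$.
\end{lem}
\begin{proof}
The preimage of $\ZZ$ is locally the zero set of a function, and it misses the generic fiber by Fact \ref{complex}. So it is either empty or all of $\CC_s$.

Choose a line in $\PP^r_W$ whose special fiber meets $\Sigma_s$ transversally, and let $U$ be its intersection with $B$. Then $U$ is the complement of a finite \'etale divisor in $\PP^1_W$. For $\ell\ne p$, the sheaf $T_\ell A$ given by $\ph$ is lisse on $U$, and tame by Abhyankar's lemma. Hence it has the same geometric monodromy group on both fibers \cite[XIII.2.10]{SGA1}.

By Zariski's theorem on line sections, and because $B_\C\to\M_\C$ is dominant, this group contains a subgroup of finite index of $\Gamma$. So none of its open subgroups fixes a non-zero vector. A root at the geometric generic point of $U_s$ would give such a vector. Hence the preimage of $\ZZ$ is not all of $\CC_s$.
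\end{proof}

The next statement is the heart of the matter.

\begin{prop}\label{dominant}
The morphism $\CC_s\to\M_s$ is dominant.
\end{prop}
\begin{proof}
In the \'etale neighborhood of Proposition \ref{param}, set all coordinates other than $t_1,\dots,t_m$ equal to zero, and adjoin $s_i=t_i^{1/d}$. We get a smooth $W$-scheme $S$ with coordinates $s_1,\dots,s_m$ and a section $o$. Off $s_1\cdots s_m=0$, the morphism $\ph^\flat$ gives an abelian scheme on $S$. Its monodromy around each divisor $s_i=0$ is trivial. By Fact \ref{purity} it extends, and we get $\psi:S\to\M_W$.

We first work over $\C$. Near $o$, the map $\psi$ lifts to a holomorphic map $\widetilde\psi$ from a polydisc to $\D$. Multiplying $s_j$ by $\zeta=e^{2\pi i/d}$ changes $\widetilde\psi$ by the reflection in $y_j$. So $\widetilde\psi(o)$ is the line orthogonal to all $y_j$. Let $y_0$ span this line, and use the coordinates $Z_i(v)=h(v,y_i)/h(v,y_0)$ on $\D$. Let $a_{ij}$ be the order of $\widetilde\psi^*Z_i$ along $s_j=0$.

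The reflection in $y_j$ multiplies $Z_j$ by a primitive $d$-th root of unity and fixes the other $Z_i$. Hence $a_{ii}$ is prime to $d$, and $d\mid a_{ij}$ for $i\ne j$. It follows that
\begin{equation}\label{det}
\det(a_{ij})\ne0.
\end{equation}

Now choose an \'etale neighborhood $T$ of $\psi(o_s)$ in $\M_W$ over which $\ZZ$ is a disjoint union of principal divisors. The morphism $\psi$ lifts to $T$ on the henselization $\OO$ of $S$ at $o_s$. The root $y_i$ of $\psi(o_\C)$ singles out one of these divisors. Let $z_i$ be its equation. Analytically at $\psi(o_\C)$, $z_i$ is a unit times $Z_i$.

By Lemma \ref{avoid}, $\psi^*z_i$ is invertible away from $s_1\cdots s_m=0$. Since $\OO$ is factorial, we get
$$\psi^*z_i=\epsilon_i\prod_js_j^{a_{ij}},\qquad\epsilon_i\in\OO^\times,$$
where the exponents are identified at $o_\C$. Reduce modulo $p$. By \eqref{det}, distinct monomials in the $\psi^*z_i$ have distinct monomials in the $s_j$ as their lowest terms. So the $\psi^*z_i$ are algebraically independent over $\overline\F_p$, and the image of $S_s$ has dimension $m$. The generic point of $S_s$ corresponds to a smooth divisor, so the claim follows from Fact \ref{irr}.
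\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
A level structure gives a finite \'etale cover $M\to\Pb_W$ by a scheme. Let $\CC_M$ be its pullback to $\CC_W$, and let $\xi$ be a generic point of the special fiber of $\CC_M$. As $\xi$ has no automorphisms, $\CC_M$ is a scheme near $\xi$. By Proposition \ref{dominant}, $\xi$ maps to a generic point of $M_s$. The two local rings are discrete valuation rings, one dominating the other. They have the same fraction field, because $\bar\ph$ is an open immersion in characteristic zero. So they are equal.

Thus the Jacobian determinant of $\bar\ph:\CC_R\to\Pb$ is invertible at all points of codimension at most one, and hence everywhere. So $\bar\ph$ is \'etale, and Lemma \ref{open} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(iii)]
Let $\mathcal U\subset\Pb$ be the complement of the image of $\ZZ$. By Lemma \ref{avoid}, $\CC_R$ is an open substack of $\mathcal U$. It contains the generic fiber by Fact \ref{complex}. It is dense in every other fiber by Fact \ref{irr}. Hence
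\begin{equation}\label{codim}
\mathcal U\setminus\CC_R\ \text{ has codimension at least two in }\mathcal U.
\end{equation}

{\it Cases (I), (II), (III).} Let $T\to\mathcal U$ be an affine \'etale chart, and let $T^\circ$ be the preimage of $\CC_R$. Since $\Pb$ is separated, $T^\circ\to|\CC_R|\times T$ is finite. So $T^\circ$ is affine. By \eqref{codim} it has the same ring of functions as $T$, and therefore $T^\circ=T$.

{\it Case (IV).} Here $|\CC|$ is not affine. We use instead the theorem of Moret-Bailly \cite{MB}: over a regular scheme, a smooth proper curve of genus $\ge2$ extends uniquely across a closed subset of codimension at least two. By \eqref{codim}, the universal curve extends over $\mathcal U$. We get a birational morphism $g:|\mathcal U|\to|\mathcal M_{4,R}|$ which maps $|\CC_R|$ isomorphically onto $|\N_R|$.

We claim that $g$ is an open immersion; the argument is that of van der Waerden's purity theorem. Let $f\in\OO_u$ for a point $u\in|\mathcal U|$. The target is normal and $\Q$-factorial. So some power of $f$ equals $a/b$, where $a,b\in\OO_{g(u)}$ have no common zero of codimension one. If $b$ were not a unit, it would vanish on a prime divisor through $u$, and so would $a$. By \eqref{codim} this divisor meets $|\CC_R|$, where $g$ is an isomorphism, a contradiction. Hence $f\in\OO_{g(u)}$, and the claim follows.

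Thus $|\mathcal U|\setminus|\CC_R|$ is an open subset of the hyperelliptic locus, and it has no points of characteristic zero. Every hyperelliptic curve lifts to a hyperelliptic curve in characteristic zero. So this open subset is empty.
\end{proof}

\section{The ramified prime}\label{ram}

Now let $p=p_0$ and $\ell\ne p$. Let $\mathcal F$ be the scheme over $O$ of forms $F\in H^0(P,H^d)$ with smooth zero locus, where $P=\PP^1\times\PP^1$ in case (IV). It is smooth over $\CC_O$. For $F$ in characteristic zero, let $A_F$ be the abelian variety given by $\ph^\flat$.

In characteristic $p$ we have $p\mid d$, so $dF$ is a well-defined section of $\Omega^1_P\otimes H^d$. We call its zeros the {\it critical points} of $F$. We call $F$ {\it Morse} if they form a finite reduced scheme. Their number is then $c_N(\Omega^1_P\otimes H^d)$. This equals $((d-1)^{N+1}+(-1)^N)/d$ for $\PP^N$, and $10$ for the quadric. In all four cases it is $n$.

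\begin{lem}\label{morse}
The generic form in characteristic $p$ is Morse, and its critical points impose independent conditions on $H^0(P,H^d)$.
\end{lem}
\begin{proof}
Both properties together define an open condition, so it suffices to check them for $F_0$. The critical points of $F_0$ on $F_0=0$ are the $m$ nodes, and these are isolated and reduced. A curve of critical points would meet the ample divisor $F_0=0$. So the critical scheme is finite of length $n=m+1$. It therefore has exactly one further point, which is reduced. The form $F_0$ vanishes at the nodes but not at this point. Now apply Lemma \ref{nodes}.
\end{proof}

\begin{lem}\label{vanishing}
Let $\OO$ be a henselian discrete valuation ring of characteristic zero dominating $O_{(\pi)}$, and let $F\in\mathcal F(\OO)$ have Morse reduction. After a finite unramified extension of $\OO$, the Galois group of its fraction field acts on $T_\ell A_F\otimes\Q$, in a suitable basis over $k\otimes\Q_\ell$, by
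$$\epsilon\cdot\diag(\kappa_1,\dots,\kappa_n)^{\pm1}.$$
Here $\epsilon$ is a scalar character, and $\kappa_c$ is the $\mu_d$-valued Kummer character of a unit $a_c$ that lifts the value of the dehomogenized form $F$ at the $c$-th critical point.
\end{lem}
\begin{proof}
The cover $V:w^d=F$ is proper and flat over $\OO$. It is smooth except at one point above each critical point of the special fiber. The deck group acts trivially on $V_s$, because $\mu_d$ reduces to $1$. Take the part of the vanishing cycle sequence \cite[XIII]{SGA7} on which the deck group acts by faithful characters. The terms $H^*(V_s)$ drop out, and we get
$$\Lambda_\ell\otimes\Q\simeq\bigoplus_{c=1}^n\Phi_c,$$
where $\Phi_c$ is the corresponding part of the vanishing cohomology at the $c$-th point.

Dehomogenize $F$ near this point. The non-degenerate critical point lifts to a section, with critical value $a_c\in\OO^\times$. By the Morse lemma, after an unramified extension, $F=a_c(1+q(x))$ in \'etale coordinates, where $q$ is a fixed non-degenerate quadratic form. This is also valid for $p=2$, since then $N=2$.

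Rescaling $w$ by $a_c^{1/d}$ shows that $\Phi_c\simeq\Phi\otimes\kappa_c^{\pm1}$, where $\Phi$ belongs to $w^d=1+q(x)$ and does not depend on $c$. Counting ranks, $\Phi$ has rank one over $k\otimes\Q_\ell$. We conclude by Proposition \ref{descent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Apply Lemma \ref{vanishing} to the strict henselization of $\mathcal F_{O'}$ at the generic point of its special fiber. Let $I$ be the inertia group.

We claim that $(\kappa_c):I\to\mu_d^n$ is surjective. As $d$ is a power of $p$, it suffices to show that $\prod a_c^{e_c}$ is a $p$-th power only if $p$ divides all $e_c$. Reduce such a product to the residue field, and take its logarithmic derivative in the direction of a form $G$. We get $\sum_ce_c\,G(c)/F(c)=0$ for all $G$. By Lemma \ref{morse}, all $e_c$ vanish modulo $p$.

So $I$ does not act by scalars, and no twist of $A$ has good reduction. An open subgroup of $I$ acts both by scalars and unipotently. Hence $A$ has potentially good reduction $\bar A$, and $I$ acts through $\Aut(\bar A,\iota,\lambda)$.

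Let $\zeta$ generate $\mu_d$. For each $c$ we obtain an automorphism $\epsilon\cdot\diag(1,\dots,\zeta,\dots,1)$, with $\zeta$ in position $c$. Its trace $\epsilon(m+\zeta)$ lies in $k$, so $\epsilon\in O^\times$. Thus $\bar A$ has the following property:

$(*)$ {\it There are automorphisms $r_1,\dots,r_n$ of $(\bar A,\iota,\lambda)$ which act on a basis of $T_\ell\bar A\otimes\Q$ by the matrices $\diag(1,\dots,\zeta,\dots,1)$.}

This property implies that $\bar A$ is isogenous to the product of the elliptic curves $(1-r_c)\bar A$. These carry an action of $O$. They are supersingular, because $p$ ramifies in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Suppose that the coarse map extends. Then $A_F$ has potentially good reduction $\bar A_F$ for every $F\in\mathcal F(\overline\Z_p)$, and $\bar A_F$ is a specialization of the generic reduction. Automorphisms specialize. So $\bar A_F$ has property $(*)$, and in particular is supersingular. We exhibit a form $F$ for which this fails.

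In cases (I), (II), (III), take
$$F=x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_{N-1}^{d-1}x_N+x_N^d.$$
In characteristic $p$ its only critical point is $(0,\dots,0,1)$, where $F\ne0$. So $F\in\mathcal F(O_{(\pi)})$. It is fixed by
$$g=\diag\big(\eta,\eta^{1-d},\eta^{(1-d)^2},\dots,\eta^{(1-d)^N}\big),$$
where $\eta$ is a root of unity of order $(d-1)^N=8,\ 16,\ 9$, respectively. The determinant of $g$ has the same order.

Let $\theta_1,\dots,\theta_n$ be the eigenvalues of $g$ on $\Lambda\otimes_O\C$, where $\theta_1$ belongs to the negative line. Up to conjugation, this line is spanned by the residue of $w\Omega/(F-w^3)^2$, resp.\ $\Omega/(F-w^3)^2$, resp.\ $\Omega/(F-w^4)$, with $\Omega$ the standard projective volume form. So $\theta_1=(\det g)^{\pm1}$. The eigenvalues of $g$ on $\Lie A_F$ are
\begin{equation}\label{lie}
\bar\theta_1,\ \theta_2,\ \dots,\ \theta_n.
\end{equation}

{\it Cases (I), (II).} Let $\Theta$ be the orbit of $\theta_1$ under $\theta\mapsto\theta^3$. It does not contain $\bar\theta_1$, since $-1$ is not a power of $3$ modulo $8$. It defines an idempotent of $\Z_3[g]$, hence a direct factor of the $3$-divisible group of $\bar A_F$.

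The multiset of the $\theta_i$ is stable under conjugation, because $k\cap\Q(\mu_{16})=\Q$. Suppose that $a$ of them lie in $\Theta$. Then the factor has height $2a$, and by \eqref{lie} it has dimension $a-1$. So $\bar A_F$ is not supersingular.

{\it Case (III).} By $(*)$, the finite group $\Aut(\bar A_F,\iota,\lambda)$ acts faithfully on the seven-dimensional $k$-vector space $\Hom_O(\bar E,\bar A_F)\otimes\Q$, where $\bar E$ is a supersingular elliptic curve with $O$-action. Let $G$ be the normal subgroup generated by the reflections of order four. By $(*)$ it fixes no non-zero vector.

By the classification of Shephard and Todd \cite{ST}, an irreducible finite group generated by reflections of order four is either $\mu_4$, in rank one, or the group $G_8$, in rank two. The latter has center $\mu_4$ and projective image $\mathfrak S_4$. Now $\mathfrak S_4$ is its own normalizer in $\mathrm{PGL}_2$, and $\mu_4$ is the full group of roots of unity in $k$. So every $k$-linear map of finite order that normalizes one of these groups belongs to it.

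The element $g$, of order nine, permutes the at most seven irreducible factors of $G$. Hence $g^3$ preserves each of them, and $g^3\in G$. As $G$ is generated by elements of order four, it acts trivially on the line $\det\Lie\bar A_F$ in characteristic $2$.

On the other hand, $\prod\theta_i$ is a ninth root of unity in $k$, so it equals $1$. By \eqref{lie}, $g^3$ acts on $\det\Lie A_F$ by $\theta_1^{-6}$. This is a primitive cube root of unity, and it remains non-trivial in characteristic $2$, a contradiction.

{\it Case (IV).} In affine coordinates on $\PP^1\times\PP^1$, take the form of bidegree $(3,3)$
$$F=1+v^2+vx^2y^2,\qquad v=y-x.$$
In characteristic $3$ its affine critical points are $(0,0)$ and $(-1,1)$, and $F=1$ at both. The curve $F=0$ has three points at infinity, namely $(\infty,0)$, $(0,\infty)$, $(\infty,\infty)$, and is smooth there. So $F\in\mathcal F(O_{(\pi)})$.

Let $\varpi=\zeta-1$. Substitute
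$$w=1+\varpi U,\qquad x=\varpi^{3/8}X,\qquad v=\varpi^{3/2}Y$$
in $w^3=F$, and divide by $\varpi^3$. We obtain an affine model $\mathcal V$ of an open subset of $V$, smooth along its special fiber
$$\mathcal V_s:\quad U^3-U=Y^2+X^4Y=(Y-X^4)^2-X^8.$$
The deck group acts on $\mathcal V_s$ by translation in $U$. The specialization maps of \cite[XIII]{SGA7} give a Galois equivariant factorization
$$H^2_c(\mathcal V_{\bar s})\to H^2(V_{\bar\eta})\to H^2(\mathcal V_{\bar s})$$
of the natural map.

Let $\chi$ be a non-trivial character of the deck group. The $\chi$-part of $H^2_c(\mathcal V_{\bar s})$ is the tensor product of the groups $H^1_c$ of the affine line with coefficients in the Artin--Schreier sheaves of $Y^2$ and of $-X^8$. These sheaves are totally wild at infinity, so the natural map is bijective on $\chi$-parts. Hence this tensor product embeds into $H^2(V_{\bar\eta})_\chi$.

Up to roots of unity, the Frobenius eigenvalues on the second factor are the Gauss sums of the non-trivial characters of order dividing $8$. By Stickelberger's theorem their slopes are $\frac14,\frac12,\frac34$. By Proposition \ref{descent}, Frobenius therefore has two eigenvalues on $T_\ell A_F$ whose ratio is not a root of unity. So $\bar A_F$ is not supersingular.
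\end{proof}

\section{Concluding remarks}

\begin{rem}
Over an algebraically closed field over $R$, Theorem \ref{A} gives a bijection between the isomorphism classes of smooth members $D$ and those of triples $(A,\iota,\lambda)$ without roots. Moreover
$$\Aut(A,\iota,\lambda)/O^\times\simeq\Aut(D),$$
except for curves of genus four on a cone, where the right side is $\Aut(D)\times\mathfrak S_2$. We also get a criterion for good reduction away from $\Delta$. A member $D$ has potentially good reduction within its family if and only if $A$ has potentially good reduction and the reduction has no root.
\end{rem}

\begin{rem}
Lemma \ref{vanishing} also applies to finite extensions of $\Q_{p_0}$. If $F$ has smooth Morse reduction, an open subgroup of the full Galois group acts on $T_\ell A_F$ by scalars. So $A_F$ has potentially good, supersingular reduction. The forms used for Theorem \ref{B}(ii) have degenerate critical points. We have not determined the exact locus of indeterminacy of the coarse period map in the ramified fiber.
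\end{rem}

\begin{thebibliography}{ACT2}
\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, {\it Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).
\bibitem[A1]{A1} J. Achter, {\it Arithmetic Torelli maps for cubic surfaces and threefolds}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem[A2]{A2} J. Achter, {\it Arithmetic occult period maps}, Algebr. Geom. 7 (2020).
\bibitem[ACT1]{ACT1} D. Allcock, J. Carlson, D. Toledo, {\it The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. 11 (2002).
\bibitem[ACT2]{ACT2} D. Allcock, J. Carlson, D. Toledo, {\it The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. 209 (2011).
\bibitem[Be]{Be} O. Benoist, {\it S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. London Math. Soc. 87 (2013).
\bibitem[CJL]{CJL} S. Casalaina-Martin, D. Jensen, R. Laza, {\it The geometry of the ball quotient model of the moduli space of genus four curves}, arXiv:1109.5669.
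\bibitem[Ci]{Ci} T. Ciurca, {\it Prym varieties and cubic threefolds over $\Z$}, arXiv:2409.15580.
\bibitem[De1]{De1} P. Deligne, {\it Les intersections compl\`etes de niveau de Hodge un}, Invent. Math. 15 (1972).
\bibitem[De2]{De2} P. Deligne, {\it Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem[FC]{FC} G. Faltings, C.-L. Chai, {\it Degeneration of abelian varieties}, Springer, 1990.
\bibitem[Gr]{Gr} A. Grothendieck, {\it Un th\'eor\`eme sur les homomorphismes de sch\'emas ab\'eliens}, Invent. Math. 2 (1966).
\bibitem[Ko]{Ko} J. Koll\'ar, {\it Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).
\bibitem[K1]{K1} S. Kond\=o, {\it A complex hyperbolic structure for the moduli space of curves of genus three}, J. Reine Angew. Math. 525 (2000).
\bibitem[K2]{K2} S. Kond\=o, {\it The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. 36 (2002).
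\bibitem[KR]{KR} S. Kudla, M. Rapoport, {\it On occult period maps}, Pacific J. Math. 260 (2012); numbering as in arXiv:1203.1272.
\bibitem[KR2]{KR2} S. Kudla, M. Rapoport, {\it Special cycles on unitary Shimura varieties II: global theory}, J. Reine Angew. Math. 697 (2014).
\bibitem[La]{La} K.-W. Lan, {\it Arithmetic compactifications of PEL-type Shimura varieties}, Princeton University Press, 2013.
\bibitem[LS]{LS} E. Looijenga, R. Swierstra, {\it The period map for cubic threefolds}, Compos. Math. 143 (2007).
\bibitem[MB]{MB} L. Moret-Bailly, {\it Un th\'eor\`eme de puret\'e pour les familles de courbes lisses}, C. R. Acad. Sci. Paris 300 (1985).
\bibitem[Po]{Po} B. Poonen, {\it Varieties without extra automorphisms I: curves}, Math. Res. Lett. 7 (2000); {\it III: hypersurfaces}, Finite Fields Appl. 11 (2005).
\bibitem[Ra]{Ra} M. Raynaud, {\it $p$-groupes et r\'eduction semi-stable des courbes}, The Grothendieck Festschrift III, Birkh\"auser, 1990.
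\bibitem[Se]{Se} C. S. Seshadri, {\it Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224.
\bibitem[SGA7]{SGA7} P. Deligne, N. Katz, {\it Groupes de monodromie en g\'eom\'etrie alg\'ebrique II}, Lecture Notes in Math. 340.
\bibitem[ST]{ST} G. Shephard, J. Todd, {\it Finite unitary reflection groups}, Canad. J. Math. 6 (1954).
\bibitem[VZ]{VZ} A. Vasiu, T. Zink, {\it Purity results for $p$-divisible groups and abelian schemes over regular bases of mixed characteristic}, Doc. Math. 15 (2010).
\bibitem[Zh]{Zh} Z. Zheng, {\it Orbifold aspects of certain occult period maps}, arXiv:1711.02415.
\end{thebibliography}
\end{document}
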